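\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathcal R}
\def\F{\mathcal F}
\def\bbr{\mathbb R}
\def\rn{\bbr^n}
\def\vp{\varphi}
\def\fs{\mathfrak s}
\def\intl{\int\limits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Norm Estimates for Orthogonal Radon Transforms]{$L^p$-$L^q$ Estimates for Radon Transforms over Orthogonal Affine Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Radon transforms of Gonzalez and Strichartz integrate a function of affine $j$-planes in $\rn$ over the planes that cross a given $k$-plane orthogonally. We find all $p$ and $q$, endpoints included, for which these transforms are bounded from $L^p$ to $L^q$. Such exponents exist only if the dimensions obey a cubic inequality. We also solve the corresponding problem on compact Grassmannians. For planes meeting in one point and $n\ge 5(j+k)/2$, we compute the exact norm from $L^p$ to $L^{p'}$ and exhibit an extremal function.
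\end{abstract}

\maketitle

\section{Introduction}

Let $G(n,j)$ denote the manifold of affine $j$-planes in $\rn$. Fix integers $a\ge 0$ and $b,c,d\ge 1$, and put
\begin{equation}\label{dim}
n=a+b+c+d,\qquad j=a+b,\qquad k=a+c.
\end{equation}
We call $\tau\in G(n,j)$ and $\zeta\in G(n,k)$ incident if they meet orthogonally along a plane of dimension $a$. Integrating a function $f$ over all $\tau$ incident to $\zeta$, we get the orthogonal Radon transform $(\R f)(\zeta)$. The questions treated below are for which exponents $\R$ maps $L^p$ to $L^q$, and with what norm.

These transforms go back to Strichartz \cite{Str} and, for $a=0$ and $d=1$, to Gonzalez \cite{Go}. Their $L^p$ theory was begun by Rubin and Wang \cite{RW}. They proved, for $a=0$, that $\R f$ is finite almost everywhere for all $f\in L^p$ exactly when $p<(n-j)/c$, and they obtained inversion formulas; see also \cite{RW2}. Wang \cite{W} extended the existence theorem to $a>0$. To our knowledge, no $L^p$-$L^q$ estimate for $\R$ has been available.

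Much more is known in the limiting case $b=0$, where incidence means inclusion. For $a=b=0$ one has the $k$-plane transform. It is bounded, with $q$ determined by scaling, if and only if $p\le (n+1)/(k+1)$; see Oberlin and Stein \cite{OS}, Drury \cite{Dr} and Christ \cite{Ch}. Its norm at the endpoint was found by Christ \cite{Ch2} and Drouot \cite{Dro}, following a conjecture of Baernstein and Loss \cite{BL}. Inclusion transforms with $a>0$ are discussed in \cite{Dr2, Ru}. These endpoint results are tied to projective invariance, which $\R$ lacks.

\vskip 0.2 truecm

{\bf Plan of the Paper and Main Results.} Sections 2 and 3 contain the tools and the definitions. Sections 4--6 contain the following results.

(a) The analogue of $\R$ on compact Grassmannians is bounded from $L^p$ to $L^q$ if and only if six linear inequalities in $1/p$ and $1/q$ hold (Theorem \ref{compact}).

(b) The operator $\R$ is bounded from $L^p$ to $L^q$ if and only if
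\begin{equation}\label{main}
\frac{n-j}{p}-\frac{n-k}{q}=c,\qquad \frac{j+1}{q}\le\frac{d-c}{q'},\qquad \frac{k+1}{p'}\le\frac{d-b}{p}
\end{equation}
(Theorem \ref{affine}). Such $p$ and $q$ exist if and only if
\begin{equation}\label{cubic}
d^3\ge d\,\big((a+1)^2+b^2+c^2\big)+2(a+1)bc
\end{equation}
(Corollary \ref{exist}). In particular, Gonzalez's transform satisfies no $L^p$-$L^q$ estimate at all.

(c) Let $a=0$, $j\le k$ and $n\ge 3j+2k$. Then the norm of $\R:L^p\to L^{p'}$, $p=(2n-j-k)/n$, is attained at $(1+|\tau|^2)^{-n/2}$ and is an explicit product of gamma functions (Theorem \ref{sharp}, where the restriction on $n$ is slightly weaker).

The proofs of (a) and (b) start from Gressman's testing theorem \cite{G1}. It reduces an estimate to a uniform bound for a family of integrals, and our task is to prove that bound. Gressman \cite{G2} did so for operators satisfying a nondegeneracy condition. That condition fails in our problem whenever (\ref{cubic}) is strict. The proof of (c) combines mass transport with an entropy inequality.

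Statements (a) and (b) are complete. In (c) we do not classify the extremal functions, and we leave open the dimensions covered by the following

\noindent{\bf Conjecture.} {\it The formula of Theorem \ref{sharp} remains true whenever $a=0$ and $\R$ is bounded from $L^p$ to $L^{p'}$, that is, whenever $d(d-1)\ge (j+k)\max(j,k)$.}

\section{Preliminaries}

\subsection{Notation}
We write $G_j(E)$ for the Grassmannian of $j$-dimensional subspaces of a Euclidean space $E$, and $G_{n,j}=G_j(\rn)$. Compact homogeneous spaces carry their invariant probability measures. A plane $\tau\in G(n,j)$ has the form $\xi+u$ with $\xi\in G_{n,j}$ and $u\in\xi^\perp$. We put $d\tau=d\xi\,du$ and $|\tau|=|u|$.

The orthogonal projection onto $E$ is $P_E$. If $Q$ is a positive definite form, then $\det(Q|E)$ is the determinant of its restriction to $E$ in an orthonormal basis. The constant implicit in $\lesssim$ depends only on dimensions and exponents. For $1\le p,q\le\infty$ we always set
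\begin{equation}\label{bary}
\sigma=\frac1{p'},\qquad \theta=\frac1q,\qquad \gamma=\frac1p-\frac1q,\qquad\text{so that}\quad \sigma+\theta+\gamma=1.
\end{equation}

\subsection{Gressman's Testing Condition}
Let $\Omega\subset\bbr^m\times\bbr^{m'}$ be open. Let $\pi(x,y)$ be a smooth map from $\Omega$ to $\bbr^\mu$ which is polynomial in $x$, of bounded degree. Assume that $D_x\pi$ and $D_y\pi$ have rank $\mu$ on $\Sigma=\pi^{-1}(0)$. Let $w\ge0$ be continuous with compact support in $\Sigma$, and let $dy$ be the surface measure on $\Sigma_x=\{y:(x,y)\in\Sigma\}$.

\begin{theorem}\label{test}{\rm (\cite[Theorem 1]{G1})}
Let $1<p,q<\infty$ and $m/p'=\mu/q'$. Suppose that
\[
\intl_{\Sigma_x} w(x,y)^q\,\det\big(Q|\ker D_x\pi(x,y)\big)^{-(q-1)/2}\,dy
\]
is bounded uniformly in $x$ and in all positive definite forms $Q$ on $\bbr^m$ with $\det Q=1$. Then $\vp\mapsto\int_{\Sigma_x}\vp\, w\,dy$ is bounded from $L^{q'}(\bbr^{m'})$ to $L^{p'}(\bbr^m)$.
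\end{theorem}

This is the case of one function in \cite{G1}, and it rests on Guth's visibility lemma \cite{Gu}. The quantity $\|d_x\pi\|_\omega$ of \cite{G1} equals $\|d_x\pi\|\det(Q|\ker D_x\pi)^{1/2}$, where $Q$ makes the basis $\omega$ orthonormal. We have dropped factors that are bounded above and below on the support of $w$.

\subsection{Geometric Means}\label{means}
The geometric mean of positive definite forms is
\[
Q\#Q'=Q^{1/2}(Q^{-1/2}Q'Q^{-1/2})^{1/2}Q^{1/2};
\]
see \cite[Chapter 4]{Bh}. It is symmetric and monotone, it commutes with changes of basis and with tensor products, and $\det (Q\#Q')=(\det Q\det Q')^{1/2}$. It is also the largest symmetric $X$ for which $\left(\begin{smallmatrix}Q&X\\X&Q'\end{smallmatrix}\right)\ge0$. Hence, for every linear map $\Psi$,
\begin{equation}\label{pull}
\Psi^*Q\le P,\quad \Psi^*Q'\le P'\quad\Longrightarrow\quad \Psi^*(Q\#Q')\le P\#P'.
\end{equation}

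\subsection{Relative Entropy}
Consider a random point of a compact homogeneous space, whose density $\rho$ is bounded above and away from zero. If $U$ and $V$ are equivariant functions of this point, $H(U)$ denotes the relative entropy of the law of $U$ with respect to its law for $\rho\equiv1$. We put $H(U|V)=H(U,V)-H(V)$. This is the mean relative entropy of the conditional laws, so it is nonnegative. Jensen's inequality gives
\begin{equation}\label{gibbs}
\mathbb E\log \Phi(U)\le \log\|\Phi\|_r+r^{-1}H(U),\qquad \Phi>0,\quad r>0.
\end{equation}

Let $1\le m<N$. The inequality of Busemann--Straus and Grinberg \cite{BS, Gri}, in the functional form recorded in \cite[Section 3.1]{Ru}, says that averaging over the lines in a subspace is a contraction from $L^{(N+1)/(m+1)}(G_{N+1,1})$ to $L^{N+1}(G_{N+1,m+1})$.

We need its entropy form, obtained as in \cite{CC}. Let $L\subset W$ be a random flag in $\bbr^{N+1}$ with $\dim L=1$ and $\dim W=m+1$. Let $\rho_1,\rho_2$ be the densities of $L$ and $W$. The function $\Phi=\rho_1^{(m+1)/(N+1)}\rho_2^{N/(N+1)}$ has $\|\Phi\|_1\le1$. By (\ref{gibbs}), $(m+1)H(L)+NH(W)\le(N+1)H(L,W)$, that is,
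\begin{equation}\label{grin}
m\,H(L)\le H(W|L)+N\,H(L|W).
\end{equation}

\section{Orthogonal Radon Transforms}

\subsection{Setting of the Problem}
A {\it splitting} $\fs=(A,B,C,D)$ is an orthogonal decomposition of $\rn$ into subspaces of dimensions $a,b,c,d$. To it we attach
\[
\xi=A\oplus B\in G_{n,j},\qquad \eta=A\oplus C\in G_{n,k}.
\]
The incident pairs of planes are $(\xi+x,\eta+x)$ with $x\in A^\perp$. As in \cite{RW, W}, for $v\in\eta^\perp$ we define
\begin{equation}\label{defR}
(\R f)(\eta+v)=\intl_{G_a(\eta)}dA\intl_{G_b(\eta^\perp)}dB\intl_{\eta\cap A^\perp}f\big((A\oplus B)+u+v\big)\,du .
\end{equation}
The compact analogue of $\R$ acts on functions on $G_{n,j}$ by
\[
(\F F)(\eta)=\intl_{G_a(\eta)}dA\intl_{G_b(\eta^\perp)}F(A\oplus B)\,dB .
\]

\subsection{Duality}
Given $\eta$, the subspaces $A\subset\eta$ and $B\subset\eta^\perp$ of a random splitting are independent and uniformly distributed. Hence, for nonnegative functions,
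\begin{align}
\intl_{G(n,k)}(\R f)\,\vp\,d\zeta&=\int d\fs\intl_{A^\perp}f(\xi+x)\,\vp(\eta+x)\,dx\equiv\Lambda(f,\vp),\label{dual}\\
\intl_{G_{n,k}}(\F F)\,\Phi\,d\eta&=\int F(\xi)\,\Phi(\eta)\,d\fs\equiv\Lambda_0(F,\Phi).\nonumber
\end{align}
Thus an $L^p$-$L^q$ estimate is the same as a bound for $\Lambda$ or $\Lambda_0$ on $L^p\times L^{q'}$. Passing to the adjoint operator interchanges $b$ with $c$ and $\sigma$ with $\theta$.

\section{The Compact Case}

\begin{theorem}\label{compact}
Let $a,b,c,d\ge1$ and $1\le p,q\le\infty$. The operator $\F$ is bounded from $L^p(G_{n,j})$ to $L^q(G_{n,k})$ if and only if
\[
\begin{array}{rlrl}
{\rm (i)}& d\gamma\le b\theta+c\sigma,&\quad{\rm (ii)}& a\gamma\le c\theta+b\sigma,\\[2pt]
{\rm (iii)}& c\gamma\le a\theta+d\sigma,&{\rm (iv)}& b\gamma\le d\theta+a\sigma,\\[2pt]
{\rm (v)}& (ad+bc)\gamma\le(ac+bd)\sigma,&{\rm (vi)}& (ad+bc)\gamma\le(ab+cd)\theta.
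\end{array}
\]
\end{theorem}

For the proof we fix a splitting and an orthonormal basis of $\rn$ adapted to it. Let $e_{uv}$ be the corresponding elementary skew-symmetric matrices. The block $[AB]\subset\mathfrak{so}(n)$ is the span of those $e_{uv}$ for which the $u$th basis vector lies in $A$ and the $v$th lies in $B$. The other five blocks are defined likewise. Put
\[
V_1=[AB]\oplus[CD],\qquad V_2=[AC]\oplus[BD],\qquad V_3=[AD]\oplus[BC].
\]
Then $[V_1,V_2]\subset V_3$. The tangent spaces to $G_{n,j}$ at $\xi$ and to $G_{n,k}$ at $\eta$ are $V_2\oplus V_3$ and $V_1\oplus V_3$, respectively.

\subsection{Necessity}
Let $E$ be a sum of some of $A,B,C,D$, and let $\Gamma=O(E)\times O(E^\perp)$. Say that a block is cut if exactly one of its two subspaces lies in $E$. Let $\nu_i$ be the total dimension of the cut blocks in $V_i$. Then $\Gamma$ has codimension $\nu_1+\nu_2+\nu_3$ in $O(n)$, and the orbits $\Gamma\xi$ and $\Gamma\eta$ have codimensions $\nu_2+\nu_3$ and $\nu_1+\nu_3$.

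Let $U$ be the $\delta$-neighborhood of $\Gamma$, and test $\Lambda_0$ on the indicator functions of $U\xi$ and $U\eta$. Boundedness implies
\[
\delta^{\nu_1+\nu_2+\nu_3}\lesssim\delta^{(\nu_2+\nu_3)/p+(\nu_1+\nu_3)/q'},\qquad\delta\to0,
\]
so $\nu_3\gamma\le\nu_1\theta+\nu_2\sigma$. The choices $E=A,\,D,\,B,\,C,\,\xi,\,\eta$ give (i)--(vi), in this order.

\subsection{An Inequality for Determinants}

\begin{definition}
A pair $(S,T)$ of positive numbers is {\it balanced} if there are $\alpha_1,\dots,\alpha_4\ge0$ such that
\begin{equation}\label{flow}
\begin{aligned}
\alpha_1+\alpha_2&=ad,&\qquad \alpha_1+\alpha_3&\le abT,&\qquad \alpha_2+\alpha_3&=acS,\\
\alpha_3+\alpha_4&=bc,& \alpha_2+\alpha_4&\le cdT,& \alpha_1+\alpha_4&=bdS.
\end{aligned}
\end{equation}
\end{definition}

One may think of the $\alpha_i$ as flows along the paths $ABD$, $ACD$, $BAC$, $BDC$. Then (i)--(vi) are the cut conditions of a flow problem on a cycle; cf. \cite{OkS}.

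\begin{lemma}\label{det}
Let $(S,T)$ be balanced. Let $Q_i$ be positive definite forms on $V_i$ such that $Q_1\ge I$ and
\begin{equation}\label{brk}
Q_3([X,Y])\le Q_1(X)\,Q_2(Y),\qquad X\in V_1,\quad Y\in V_2.
\end{equation}
Then $\det Q_3\lesssim(\det Q_1)^T(\det Q_2)^S$.
\end{lemma}

\begin{proof}
Regard the bracket as a linear map $\Psi:V_1\otimes V_2\to V_3$. Expand a tensor in a $Q_1$-orthonormal basis of $V_1$. By (\ref{brk}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{tens}
\Psi^*Q_3\le K\,Q_1\otimes Q_2,\qquad K=\dim V_1.
\end{equation}

Let $s_u$ be the conjugation by the reflection in the $u$th coordinate. It is an isometry of each $V_i$ and respects the bracket. So the forms $s_u^*Q_i$ also satisfy (\ref{tens}), and $s_u^*Q_1\ge I$. Replace each $Q_i$ by $Q_i\#s_u^*Q_i$. By Subsection \ref{means}, this preserves (\ref{tens}), the inequality $Q_1\ge I$ and the three determinants. The new forms are $s_u$-invariant.

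Do this successively for $u=1,\dots,n$. The $s_u$ commute, so the resulting forms are invariant under all of them. The group generated by the $s_u$ acts on different $e_{uv}$ by different characters. Therefore the forms are now diagonal in the basis $e_{uv}$.

Denote the logarithms of their diagonal entries by $w_{uv}$. Let $w_{AB}$ be the mean of $w_{uv}$ over the block $[AB]$, and similarly for the other blocks. Apply (\ref{tens}) to the relations $[e_{uv},e_{vz}]=\pm e_{uz}$ and average over the indices. With $\kappa=\log K$ we get
\begin{align*}
w_{AD}&\le w_{AB}+w_{BD}+\kappa,& w_{AD}&\le w_{AC}+w_{CD}+\kappa,\\
w_{BC}&\le w_{AB}+w_{AC}+\kappa,& w_{BC}&\le w_{BD}+w_{CD}+\kappa.
\end{align*}
Multiply these by $\alpha_1,\alpha_2,\alpha_3,\alpha_4$ and add. Since $Q_1\ge I$, we have $w_{AB},w_{CD}\ge0$. Hence (\ref{flow}) yields
\begin{align*}
ad\,w_{AD}+bc\,w_{BC}\le{}& T(ab\,w_{AB}+cd\,w_{CD})\\&+S(ac\,w_{AC}+bd\,w_{BD})+(ad+bc)\kappa .
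\end{align*}
This is the logarithm of the required inequality.
\end{proof}

\subsection{The Testing Integral}
The $k$-subspaces incident to $\xi$ form the orbit $\mathcal Y\cong G_a(\xi)\times G_c(\xi^\perp)$ of $\eta$ under $O(\xi)\times O(\xi^\perp)$. Its tangent space at $\eta$ is $V_1$. For $y=g\eta\in\mathcal Y$, the $j$-subspaces incident to $y$ form a manifold whose tangent space at $\xi$ is
\[
E_y=\mathrm{Ad}(g)V_2\subset V\equiv V_2\oplus V_3.
\]

\begin{lemma}\label{integral}
If $(S,T)$ is balanced, then for all positive definite forms $Q$ on $V$ with $\det Q=1$,
\[
\intl_{\mathcal Y}\det(Q|E_y)^{-(1+S)/(2T)}\,dy\lesssim1 .
\]
\end{lemma}

\begin{proof}
The form $Q$ induces a Riemannian metric on the Grassmannian of $(\dim V_2)$-dimensional subspaces of $V$. A tangent vector at $E$ is a linear map $E\to V/E$. Its length is the Hilbert--Schmidt norm with respect to the restriction of $Q$ to $E$ and the quotient form on $V/E$.

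Pull this metric back by the map $y\mapsto E_y$, and add the standard metric of $\mathcal Y$. Let $J(y)$ be the volume density of the sum with respect to the standard metric. We claim that
\begin{equation}\label{vol}
\intl_{\mathcal Y}J(y)\,dy\lesssim1\qquad\text{uniformly in }Q.
\end{equation}
Indeed, up to bounded factors this integral is the volume of the set
\[
\{(P_y,\,P_{Q^{1/2}E_y}):y\in\mathcal Y\}
\]
in a Euclidean space of pairs of matrices. These sets lie in a fixed ball and form a semialgebraic family with parameter $Q$. The number of isolated points in their intersections with affine subspaces is therefore uniformly bounded. The Cauchy--Crofton formula gives (\ref{vol}); see \cite[Chapter 5]{YC}.

It remains to show that $\det(Q|E_y)^{-(1+S)/(2T)}\lesssim J(y)$. Replacing $Q$ by $\mathrm{Ad}(g)^*Q$, we may take $y=\eta$. Let $Q_2$ be the restriction of $Q$ to $V_2$, and let $Q_3$ be the quotient form on $V/V_2\cong V_3$. Then $\det Q_2\det Q_3=1$.

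The derivative of $E_y$ in the direction $X\in V_1$ is the map $\mathrm{ad}X:V_2\to V_3$. Thus $J(\eta)^2=\det Q_1$, where
\[
Q_1(X)=|X|^2+\|\mathrm{ad}X\|^2_{HS}
\]
and the Hilbert--Schmidt norm refers to $Q_2$ and $Q_3$. Clearly $Q_1\ge I$, and (\ref{brk}) holds. Lemma \ref{det} gives $(\det Q_2)^{-1-S}\lesssim J(\eta)^{2T}$, as required.
\end{proof}

\begin{corollary}\label{bal}
If $\gamma>0$ and the pair $(S,T)=(\sigma/\gamma,\theta/\gamma)$ is balanced, then $\F$ is bounded from $L^p$ to $L^q$.
\end{corollary}

\begin{proof}
Here $1<p<q<\infty$. The incident pairs form a compact homogeneous submanifold $Z\subset G_{n,j}\times G_{n,k}$ of codimension $\mu=ad+bc$. By a partition of unity, it suffices to bound the part of $\Lambda_0$ near the base point $(\xi,\eta)$.

Represent nearby subspaces $\xi',\eta'$ as graphs of matrices $x,y$. The matrix
\[
\det(I+x^Tx)\,(P_{\xi'}P_{\eta'}-P_{\eta'}P_{\xi'})
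\]
is polynomial in $x$ and vanishes on $Z$. At the base point, its differential in $x$ has kernel $V_2$, hence rank $\mu$. Choose $\mu$ entries with independent differentials in $x$, and let them be the components of $\pi$. Near the base point, $\pi^{-1}(0)$ and $Z$ are manifolds of equal dimension, so they coincide. The map $D_y\pi$ also has rank $\mu$, because $Z\to G_{n,j}$ is a submersion.

By (\ref{flow}), $(ac+bd)S=\mu$. Since $\dim G_{n,j}=ac+bd+\mu$, this means that $\sigma\dim G_{n,j}=\mu(\sigma+\gamma)=\mu/q'$. This is the scaling condition of Theorem \ref{test}. Moreover, $q-1=(1+S)/T$. On compact subsets of the charts, the Euclidean metrics and measures are comparable with the invariant ones. So Lemma \ref{integral} verifies the hypothesis of Theorem \ref{test}.
\end{proof}

\subsection{Sufficiency}
If $\gamma\le0$, then $\F$ is bounded by Jensen's inequality. Let $\gamma>0$, and use the coordinates $S=\sigma/\gamma$, $T=\theta/\gamma$. By interpolation, the set of $(S,T)$ for which $\F$ is bounded is convex. It is stable under increasing $S$ or $T$, because $\F$ is bounded on $L^\infty$ and on $L^1$. Conditions (v) and (vi) read
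\[
S\ge S_0\equiv\frac{ad+bc}{ac+bd},\qquad T\ge T_0\equiv\frac{ad+bc}{ab+cd}.
\]

\noindent CASE 1: $(S_0,T_0)$ satisfies (i)--(iv). Then the numbers
\begin{align*}
\alpha_1&=\tfrac12(abT_0+bdS_0-bc),&\alpha_2&=\tfrac12(cdT_0+acS_0-bc),\\
\alpha_3&=\tfrac12(abT_0+acS_0-ad),&\alpha_4&=\tfrac12(cdT_0+bdS_0-ad)
\end{align*}
are nonnegative, and they satisfy (\ref{flow}) with equality throughout. Corollary \ref{bal} gives boundedness at $(S_0,T_0)$, hence under (v) and (vi).

\vskip 0.2 truecm

\noindent CASE 2: $(S_0,T_0)$ violates one of (i)--(iv). Replacing $\xi$ by $\xi^\perp$ turns $(a,b,c,d)$ into $(c,d,a,b)$. Replacing $\eta$ by $\eta^\perp$ turns it into $(b,a,d,c)$. These operations preserve the norm of $\Lambda_0$, fix (v) and (vi), and permute (i)--(iv) transitively. So we may assume that (i) fails, that is, $cS_0+bT_0<d$.

The line $cS+bT=d$ then contains points $(S_0,T_1)$ and $(S_1,T_0)$ with $T_1>T_0$ and $S_1>S_0$. The first point is balanced. To see this, take
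\[
\alpha_1=abT_1,\qquad\alpha_2=acS_0,\qquad\alpha_3=0,\qquad\alpha_4=bc .
\]
Then $\alpha_1+\alpha_2=ad$, and the sum of all $\alpha_i$ is $ad+bc$. Consequently
\begin{align*}
\alpha_1+\alpha_4&=ad+bc-acS_0=bdS_0,\\
\alpha_2+\alpha_4&=ad+bc-abT_1\le cdT_1,
\end{align*}
and (\ref{flow}) follows. Thus $\F$ is bounded at $(S_0,T_1)$. The same argument for the adjoint operator gives boundedness at $(S_1,T_0)$.

Now let $(S,T)$ satisfy (i), (v) and (vi). The segment from $(S,T)$ to $(S_0,T_0)$ meets the line $cS+bT=d$ between these two points. Hence $\F$ is bounded at $(S,T)$, and Theorem \ref{compact} is proved. \qed

\section{The Affine Case}

\begin{theorem}\label{affine}
Let $a\ge0$, $b,c,d\ge1$ and $1\le p,q\le\infty$. The transform $\R$ is bounded from $L^p(G(n,j))$ to $L^q(G(n,k))$ if and only if (\ref{main}) holds.
\end{theorem}

\begin{proof}
Put $a'=a+1$. The equation in (\ref{main}) can be written as
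\begin{equation}\label{scal}
d\gamma=b\theta+c\sigma .
\end{equation}
By (\ref{bary}), it forces $\gamma>0$. It also implies that
\[
d\sigma-a'\theta-c\gamma=(d-c)/q'-(j+1)/q,
\]
and there is a symmetric identity with $b,c$ and $\sigma,\theta$ interchanged. So, given (\ref{scal}), the two inequalities in (\ref{main}) are equivalent to
\begin{equation}\label{two}
d\sigma\ge a'\theta+c\gamma,\qquad d\theta\ge a'\sigma+b\gamma .
\end{equation}
Substituting (\ref{scal}) for $d\gamma$, we see that they are also equivalent to
\begin{equation}\label{ball}
(a'd+bc)\gamma\le(a'c+bd)\sigma,\qquad(a'd+bc)\gamma\le(a'b+cd)\theta .
\end{equation}

\noindent STEP 1. {\it Necessity.} Dilating $f$ and $\vp$ in (\ref{dual}) gives
\begin{equation}\label{dil}
n-a=(n-j)/p+(n-k)/q',
\end{equation}
which is (\ref{scal}).

Next, fix an incident pair $(\tau_0,\zeta_0)$. The planes incident to $\tau_0$ form a submanifold of $G(n,k)$ of dimension $ab+cd+b$, hence of codimension $\mu=a'd+bc$. Let $\mathcal K$ be a compact neighborhood of $\zeta_0$ in this submanifold. Let $U$ be the $\delta$-ball about the identity in the group of rigid motions. Take for $f$ and $\vp$ the indicator functions of $U\tau_0$ and $U\mathcal K$.

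The adjoint transform of $\vp$ is bounded below on $U\tau_0$, so $\Lambda(f,\vp)\gtrsim\|f\|_1$. Also $\|f\|_1\approx\delta^{(j+1)(n-j)}$ and $\|\vp\|_1\lesssim\delta^\mu$. Letting $\delta\to0$, we get $(j+1)(n-j)\sigma\ge\mu(\sigma+\gamma)$. This is the first inequality in (\ref{ball}). The second follows by duality.

\vskip 0.2 truecm

\noindent STEP 2. {\it A compact estimate.} Assume (\ref{scal}) and (\ref{two}); then $1<p<q<\infty$. We check the conditions of Theorem \ref{compact} for the dimensions $(a',b,c,d)$. Condition (i) is (\ref{scal}), conditions (v) and (vi) are (\ref{ball}), and (iii), (iv) follow from (\ref{two}). For (ii), multiply the inequalities (\ref{two}) by $b$ and $c$ and add:
\[
d(b\sigma+c\theta)\ge a'(b\theta+c\sigma)=a'd\gamma .
\]
Hence the corresponding form $\Lambda_0$ is bounded on $L^p(G_{n+1,j+1})\times L^{q'}(G_{n+1,k+1})$.

\vskip 0.2 truecm

\noindent STEP 3. {\it Passage to the limit.} Write $\bbr^{n+1}=\bbr e_0\oplus\rn$. For an affine plane $\tau$ in $\rn$, let $\hat\tau$ be the linear span of $e_0+\tau$. In any dimension of $\tau$, the invariant measure on the compact Grassmannian corresponds to a constant multiple of $(1+|\tau|^2)^{-(n+1)/2}d\tau$; see \cite[Lemma 3.1]{Ru}.

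Let $f,\vp\ge0$ be continuous with compact support. Put $F_\varepsilon(\hat\tau)=f(\tau/\varepsilon)$ and $\Phi_\varepsilon(\hat\zeta)=\vp(\zeta/\varepsilon)$. By Step 2 and (\ref{dil}),
\begin{equation}\label{eps}
\Lambda_0(F_\varepsilon,\Phi_\varepsilon)\lesssim\varepsilon^{n-a}\|f\|_p\|\vp\|_{q'} .
\end{equation}

For $u\in\rn$, let $r_u$ be the rotation in the plane of $e_0$ and $u$ that takes $e_0$ to $(e_0+u)/|e_0+u|$. If $u\perp A$, then $r_u(\bbr e_0\oplus A)=\widehat{A+u}$. So almost every splitting of $\bbr^{n+1}$ of type $(a',b,c,d)$ has the form $r_u(\bbr e_0\oplus A,B,C,D)$ with $u\in A^\perp$. The invariant measure is a constant multiple of $(1+|u|^2)^{-(n+1)/2}du\,d\fs$. Setting $u=\varepsilon x$, we find that $\varepsilon^{a-n}\Lambda_0(F_\varepsilon,\Phi_\varepsilon)$ is a constant multiple of
\[
\int d\fs\intl_{A^\perp}\frac{F_\varepsilon\big(r_{\varepsilon x}(\bbr e_0\oplus\xi)\big)\,\Phi_\varepsilon\big(r_{\varepsilon x}(\bbr e_0\oplus\eta)\big)}{(1+\varepsilon^2|x|^2)^{(n+1)/2}}\,dx .
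\]
We have $r_{\varepsilon x}(\bbr e_0\oplus\xi)=\hat\tau_\varepsilon$, where $\tau_\varepsilon$ passes through $\varepsilon x$ and its direction tends to $\xi$ as $\varepsilon\to0$. Thus $\tau_\varepsilon/\varepsilon\to\xi+x$, and likewise for $\eta$. The integrand therefore tends to $f(\xi+x)\vp(\eta+x)$. Fatou's lemma and (\ref{eps}) give $\Lambda(f,\vp)\lesssim\|f\|_p\|\vp\|_{q'}$. The general case follows by density.
\end{proof}

\begin{corollary}\label{exist}
The transform $\R$ is bounded from $L^p$ to $L^q$ for some $p$ and $q$ if and only if (\ref{cubic}) holds.
\end{corollary}

\begin{proof}
With $S=\sigma/\gamma$ and $T=\theta/\gamma$, we seek $S,T\ge0$ such that
\[
dS-a'T\ge c,\qquad dT-a'S\ge b,\qquad cS+bT=d .
\]
Adding the inequalities shows that $d>a'$ is necessary, and (\ref{cubic}) implies $d>a'$ as well. In that case the two inequalities define a sector in the positive quadrant with apex
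\[
(cd+a'b,\;bd+a'c)/(d^2-a'^2).
\]
On this sector, $cS+bT$ takes exactly the values that are at least its value at the apex. So a solution exists if and only if $c(cd+a'b)+b(bd+a'c)\le d(d^2-a'^2)$. This is (\ref{cubic}).
\end{proof}

\begin{example}
Let $a=0$, so that $\R$ is the transform of \cite{RW} and $d=n-j-k$.

\noindent(i) If $d=1$, which is Gonzalez's case, then (\ref{cubic}) fails.

\noindent(ii) If $j=k$, then (\ref{cubic}) reduces to $d(d-1)\ge2k^2$.

\noindent(iii) For perpendicular lines there is no estimate in $\bbr^3$. In $\bbr^4$ there is exactly one, from $L^{3/2}$ to $L^3$.

\noindent(iv) For $q=p'$, the conditions (\ref{main}) become $p=(2n-j-k)/n$ and $d(d-1)\ge(j+k)\max(j,k)$.
\end{example}

\begin{remark}
If we formally set $b=0$, the last inequality in (\ref{main}) turns into the classical bound $p\le(n+1)/(k+1)$. The middle inequality has no classical counterpart. It appears because, for $b>0$, the first example in Step 1 gives more than the scaling condition.
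\end{remark}

\section{The Exact Norm}

In this section $a=0$. We put
\[
d=n-j-k,\qquad M=2n-j-k,\qquad p=M/n .
\]
Since $j$ and $k$ are interchanged by duality, it is no restriction to assume $j\le k$.

\begin{theorem}\label{sharp}
Let $1\le j\le k$, and suppose that
\begin{equation}\label{cond}
(d-2)(d-j+1)\ge(j+k)(j+k-1);
\end{equation}
this is true if $n\ge3j+2k$. Then the norm of $\R:L^p(G(n,j))\to L^{p'}(G(n,k))$ equals
\[
\frac{\Big[\Gamma\big(\frac{n-j}2\big)\,\Gamma\big(\frac{n-k}2\big)\Big]^{d/M}\;\Gamma\big(\frac M2\big)^{(j+k)/M}}{\Gamma\big(\frac n2\big)} .
\]
It is attained at $f(\tau)=(1+|\tau|^2)^{-n/2}$.
\end{theorem}

The transform of this function was computed in \cite[Section 4]{RW}. To show that it is extremal, we split $\Lambda$ into a $k$-plane transform in $\xi^\perp$, a $j$-plane transform in $\eta^\perp$, and an integral over the pairs $\xi\perp\eta$. Each part needs an estimate without loss in the constant.

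\subsection{A Mixed Norm Inequality}
Let $1\le m<N$ and $\lambda\ge2$. For a function $f\ge0$ on $\bbr^N$, let $R_mf$ be its $m$-plane transform, and put
\[
[f](\eta)=\|(R_mf)(\eta+\cdot)\|_{L^{(N+\lambda)/\lambda}(\eta^\perp)},\qquad\eta\in G_{N,m}.
\]

\begin{lemma}\label{mixed}
Let $s=(N+\lambda)/(m+\lambda)$. The ratio
\[
\big\|[f]\big\|_{L^{(N+\lambda)/2}(G_{N,m})}\Big/\|f\|_s
\]
is maximized by $f_0(u)=(1+|u|^2)^{-(m+\lambda)/2}$.
\end{lemma}

This is a mixed norm inequality of the kind conjectured in \cite{BL}, in a restricted range. The transport method comes from \cite{Ba, Se}. Hessian determinants restricted to submanifolds were recently used for Kakeya inequalities in \cite{HJ, BC}.

\begin{proof}
Let $\|f\|_s=1$. Let $\rho_l(y)=\kappa_l(1-|y|^2)^{(\lambda-2)/2}$ be normalized to a probability density on the open unit ball of $\bbr^l$. By the theorems of Brenier and McCann \cite{Br, Mc, Mc2}, there is a convex $1$-Lipschitz function $\psi$ on $\bbr^N$ whose gradient $y=\nabla\psi(u)$ pushes $f^s du$ forward to $\rho_N\,dy$. Moreover, its Alexandrov Hessian $Q=Q(u)$ satisfies
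\begin{equation}\label{MA}
f^s=\rho_N(y)\det Q\qquad\text{a.e. on }\{f>0\}.
\end{equation}
Define the following functions of $(u,\eta)$ where $f>0$ and (\ref{MA}) holds, and extend them by zero:
\begin{gather*}
g=\rho_m(P_\eta y)\det(Q|\eta),\\
k_1=\frac{(\det Q)^{m/2}}{\det(Q|\eta)^{N/2}},\qquad
k_2=\frac{(1-|y|^2)^{m/2}}{(1-|P_\eta y|^2)^{N/2}} .
\end{gather*}

The restriction of $\psi$ to a plane $\zeta$ parallel to $\eta$ is convex, with gradient $P_\eta y$ and Hessian $Q|\eta$. This gradient is injective on the set where the Hessian is positive definite. By the area formula, $\int_\zeta g\le1$. Next, $\int k_1\,d\eta=1$ by the formula of Furstenberg and Tzkoni \cite{FT}. The same holds for $k_2$, which is $k_1$ with $Q$ replaced by $I-yy^T$.

By (\ref{MA}), $g^Nk_1^2k_2^{\lambda-2}=K^{-1}f^{sm}$, where $K=\kappa_N^m\kappa_m^{-N}$. Therefore
\[
f^{N+\lambda}=K\,g^N(f^sk_1)^2(f^sk_2)^{\lambda-2}\qquad\text{a.e.}
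\]
H\"older's inequality on $\zeta$ gives, for almost all $\zeta$,
\[
(R_mf)(\zeta)^{N+\lambda}\le K\Big(\intl_\zeta f^sk_1\Big)^2\Big(\intl_\zeta f^sk_2\Big)^{\lambda-2}.
\]
Take the power $1/\lambda$, integrate over all $\zeta$ parallel to $\eta$, and use H\"older's inequality again. We obtain
\[
[f](\eta)^{N+\lambda}\le K\,\beta_1(\eta)^2\beta_2(\eta)^{\lambda-2},\qquad\beta_i(\eta)=\intl_{\bbr^N}f^sk_i\,du .
\]
Both $\beta_i$ have mean $1$. The function $\beta_2=\int\rho_Nk_2\,dy$ is rotation invariant, so $\beta_2\equiv1$. Thus $\int[f]^{(N+\lambda)/2}d\eta\le K^{1/2}$.

If $f$ is the normalized multiple of $f_0$, we may take $\psi=(1+|u|^2)^{1/2}$. Then $Q=(I-yy^T)/\psi$, so $k_1=k_2$. On each plane $\zeta$, both $g$ and $f^sk_1$ are constant multiples of $f_0$. Also $P_\eta y$ maps $\zeta$ onto the unit ball of $\eta$, so $\int_\zeta g=1$. All the inequalities above are then equalities.
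\end{proof}

\subsection{Pairs of Orthogonal Subspaces}
Let $\mathfrak F$ be the manifold of pairs $(\xi,\eta)\in G_{n,j}\times G_{n,k}$ with $\xi\perp\eta$.

\begin{lemma}\label{ent}
For a random point of $\mathfrak F$ with density bounded above and away from zero,
\[
(d-j+1)\,H(\xi,\eta)\le(n-j)\,\big(H(\eta|\xi)+H(\xi|\eta)\big).
\]
\end{lemma}

\begin{proof}
Put $X=H(\eta|\xi)$ and $Y=H(\xi|\eta)$. Given $(\xi,\eta)$, choose uniformly at random a decomposition of $\xi$ into orthogonal lines $L_1,\dots,L_j$. Write $L_{<i}=(L_1,\dots,L_{i-1})$, and similarly $L_{\le i}$ and $L_{>i}$. Set
\[
h_i=H(L_i|L_{<i}),\qquad h_i'=H(L_i|\eta,L_{<i}).
\]
By the chain rule, $\sum h_i=H(\xi)$ and $\sum h_i'=Y$.

Condition on $L_{<i}$, and let $E$ be the orthogonal complement of these lines. Under the invariant measure, $L_i\subset\eta^\perp\cap E$ is a uniformly distributed flag in $E$. The subspaces $\eta^\perp\cap E$ and $\eta$ determine each other. Applying (\ref{grin}) with $N=n-i$ and $m=j+d-i$, and averaging, we get
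\[
(j+d-i)\,h_i\le H(\eta|L_{\le i})+(n-i)\,h_i' .
\]
Here
\[
H(\eta|L_{\le i})\le H(\eta,L_{>i}|L_{\le i})=X+\sum_{l>i}h_l .
\]
Multiply the previous inequality by $d/(j+d-i)\le1$, and note that $d(n-i)/(j+d-i)\le d+k=n-j$. This gives
\[
d\,h_i\le X+\sum_{l>i}h_l+(n-j)\,h_i' .
\]
Summing over $i$, we obtain $(d-j+1)H(\xi)\le jX+(n-j)Y$. It remains to add $(d-j+1)X$ to both sides and to use $d+1\le n-j$.
\end{proof}

For a function $\Phi\ge0$ on $\mathfrak F$, let $\|\Phi\|_{(1)}$ be the norm obtained by taking first the $L^{M/2}$ norm in $\eta\in G_k(\xi^\perp)$ and then the $L^p$ norm in $\xi$. Define $\|\Phi\|_{(2)}$ in the same way, with $\xi$ and $\eta$ interchanged.

\begin{lemma}\label{flag}
If (\ref{cond}) holds, then $\int_{\mathfrak F}\Phi_1\Phi_2\le\|\Phi_1\|_{(1)}\|\Phi_2\|_{(2)}$.
\end{lemma}

\begin{proof}
By approximation we may assume that $\Phi_1$ and $\Phi_2$ are bounded above and away from zero. Let $(\xi,\eta)$ have density proportional to $\Phi_1\Phi_2$. Write $H=H(\xi,\eta)$, and let $X,Y$ be as above. Then
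\[
\log\int\Phi_1\Phi_2=\mathbb E\log\Phi_1+\mathbb E\log\Phi_2-H .
\]
Use (\ref{gibbs}) conditionally on $\xi$, and then in $\xi$. This gives
\[
\mathbb E\log\Phi_1\le\log\|\Phi_1\|_{(1)}+\frac nM(H-X)+\frac2M X .
\]
A similar inequality holds for $\Phi_2$, with $Y$ in place of $X$. So it suffices to show that $n(2H-X-Y)+2(X+Y)\le MH$, that is,
\[
(j+k)\,H\le(n-2)(X+Y).
\]
This follows from Lemma \ref{ent}, provided that $(j+k)(n-j)\le(n-2)(d-j+1)$. The last inequality is a rearrangement of (\ref{cond}).
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Let $f,\vp\ge0$. In (\ref{dual}), decompose $x$ along $\xi$, $\eta$ and $D=(\xi\oplus\eta)^\perp$. Then
\[
\Lambda(f,\vp)=\intl_{\mathfrak F}\,\intl_D\Big(\intl_\eta f(\xi+u+z)\,du\Big)\Big(\intl_\xi\vp(\eta+v+z)\,dv\Big)\,dz .
\]
Let $\Phi_1(\xi,\eta)$ be the $L^{M/(n-k)}(D)$ norm of the first factor. Let $\Phi_2(\xi,\eta)$ be the $L^{M/(n-j)}(D)$ norm of the second. These exponents are conjugate, so H\"older's inequality and Lemma \ref{flag} give
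\begin{equation}\label{chain}
\Lambda(f,\vp)\le\intl_{\mathfrak F}\Phi_1\Phi_2\le\|\Phi_1\|_{(1)}\|\Phi_2\|_{(2)} .
\end{equation}

Apply Lemma \ref{mixed} to $f(\xi+\cdot)$ on $\xi^\perp$, with $N=n-j$, $m=k$ and $\lambda=n-k$. Here $N+\lambda=M$ and $s=p$. Taking the $L^p$ norm in $\xi$, we get $\|\Phi_1\|_{(1)}\le K_1\|f\|_p$, where $K_1$ is the maximum in that lemma. In the same way, $\|\Phi_2\|_{(2)}\le K_2\|\vp\|_p$. Hence $\|\R\|\le K_1K_2$.

Now take $f=(1+|\tau|^2)^{-n/2}$ and $\vp=(1+|\zeta|^2)^{-n/2}$. Both applications of Lemma \ref{mixed} are equalities, since $m+\lambda=n$. The two factors in $\Lambda$ are constant multiples of $(1+|z|^2)^{-(n-k)/2}$ and $(1+|z|^2)^{-(n-j)/2}$. So H\"older's inequality is an equality, and $\Phi_1,\Phi_2$ are constant. Thus equality holds throughout (\ref{chain}), and
\[
\|\R\|=\frac{\Lambda(f,\vp)}{\|f\|_p\|\vp\|_p}.
\]
Finally, put $\Pi=\Gamma(\frac{n-j}2)\Gamma(\frac{n-k}2)$. The formula
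\[
\intl_{\bbr^l}(1+|x|^2)^{-t/2}dx=\pi^{l/2}\,\Gamma\Big(\frac{t-l}2\Big)\Big/\Gamma\Big(\frac t2\Big)
\]
yields
\[
\Lambda(f,\vp)=\frac{\pi^{n/2}\,\Pi}{\Gamma(n/2)\,\Gamma(M/2)},\qquad
\|f\|_p^p\,\|\vp\|_p^p=\frac{\pi^{M/2}\,\Pi}{\Gamma(M/2)^2}.
\]
This gives the stated value of the norm. \qed

\begin{thebibliography}{99}

\bibitem{BL} A. Baernstein II and M. Loss, Some conjectures about $L^p$ norms of $k$-plane transforms, Rend. Sem. Mat. Fis. Milano 67 (1997), 9--26.

\bibitem{Ba} F. Barthe, On a reverse form of the Brascamp--Lieb inequality, Invent. Math. 134 (1998), 335--361.

\bibitem{Bh} R. Bhatia, Positive Definite Matrices, Princeton Univ. Press, 2007.

\bibitem{BC} S. Brazitikos and A. Carbery, Factorisation, Brascamp--Lieb and multilinear Kakeya via optimal mass transport, arXiv:2612.38910.

\bibitem{Br} Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, Comm. Pure Appl. Math. 44 (1991), 375--417.

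\bibitem{BS} H. Busemann and E. G. Straus, Area and normality, Pacific J. Math. 10 (1960), 35--72.

\bibitem{CC} E. A. Carlen and D. Cordero-Erausquin, Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities, Geom. Funct. Anal. 19 (2009), 373--405.

\bibitem{Ch} M. Christ, Estimates for the $k$-plane transform, Indiana Univ. Math. J. 33 (1984), 891--910.

\bibitem{Ch2} M. Christ, Extremizers of a Radon transform inequality, in: Advances in Analysis: The Legacy of Elias M. Stein, Princeton Univ. Press, 2014.

\bibitem{Dro} A. Drouot, Sharp constant for a $k$-plane transform inequality, Anal. PDE 7 (2014), 1237--1252.

\bibitem{Dr} S. W. Drury, Generalizations of Riesz potentials and $L^p$ estimates for certain $k$-plane transforms, Illinois J. Math. 28 (1984), 495--512.

\bibitem{Dr2} S. W. Drury, A survey of $k$-plane transform estimates, Contemp. Math. 91 (1989), 43--55.

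\bibitem{FT} H. Furstenberg and I. Tzkoni, Spherical functions and integral geometry, Israel J. Math. 10 (1971), 327--338.

\bibitem{Go} F. B. Gonzalez, Radon transforms on Grassmann manifolds, J. Funct. Anal. 71 (1987), 339--362.

\bibitem{G1} P. T. Gressman, Testing conditions for multilinear Radon-Brascamp-Lieb inequalities, arXiv:2201.12201.

\bibitem{G2} P. T. Gressman, Local curvature of maximally nondegenerate Radon-like transforms, arXiv:2303.03325.

\bibitem{Gri} E. L. Grinberg, Isoperimetric inequalities and identities for $k$-dimensional cross-sections of convex bodies, Math. Ann. 291 (1991), 75--86.

\bibitem{Gu} L. Guth, The endpoint case of the Bennett--Carbery--Tao multilinear Kakeya conjecture, Acta Math. 205 (2010), 263--286.

\bibitem{HJ} Y. He and C. Jian, Endpoint curved Kakeya--Brascamp--Lieb inequalities and low regularity, arXiv:2612.20799.

\bibitem{Mc} R. J. McCann, Existence and uniqueness of monotone measure-preserving maps, Duke Math. J. 80 (1995), 309--323.

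\bibitem{Mc2} R. J. McCann, A convexity principle for interacting gases, Adv. Math. 128 (1997), 153--179.

\bibitem{OS} D. M. Oberlin and E. M. Stein, Mapping properties of the Radon transform, Indiana Univ. Math. J. 31 (1982), 641--650.

\bibitem{OkS} H. Okamura and P. D. Seymour, Multicommodity flows in planar graphs, J. Combin. Theory Ser. B 31 (1981), 75--81.

\bibitem{Ru} B. Rubin, Norm estimates for $k$-plane transforms and geometric inequalities, arXiv:1801.00186.

\bibitem{RW} B. Rubin and Y. Wang, Radon transforms for mutually orthogonal affine planes, arXiv:1901.01150.

\bibitem{RW2} B. Rubin and Y. Wang, Riesz potentials and orthogonal Radon transforms on affine Grassmannians, Fract. Calc. Appl. Anal. 24 (2021), 376--392.

\bibitem{Se} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

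\bibitem{Str} R. S. Strichartz, Harmonic analysis on Grassmannian bundles, Trans. Amer. Math. Soc. 296 (1986), 387--409.

\bibitem{W} Y. Wang, Strichartz transforms with Riesz potentials and Semyanistyi integrals, arXiv:2107.08660.

\bibitem{YC} Y. Yomdin and G. Comte, Tame Geometry with Application in Smooth Analysis, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

\end{document}
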